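\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\gamma}
\newcommand{\p}{\partial}
\newcommand{\bx}{\mathbf x}
\newcommand{\bd}{\mathbf d}
\newcommand{\bl}{\mathbf l}
\newcommand{\bn}{\mathbf n}
\newcommand{\CH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\CF}{\mathcal F}
\newcommand{\CU}{\mathcal U}
\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}
\newcommand{\CP}{\mathcal P}
\newcommand{\SE}{\mathsf E}
\newcommand{\SL}{\mathsf L}
\newcommand{\plainC}[1]{\mathsf{C}^{#1}}
\newcommand{\plainH}[1]{\mathsf{H}^{#1}}
\newcommand{\plainL}[1]{\mathsf{L}^{#1}}
\newcommand{\loc}{_{\rm loc}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
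\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Non-vanishing of the Coulomb cusps]
{Non-vanishing of the Coulomb cusps and the diagonal singularity of the one-particle density matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an eigenfunction of an atom or molecule with at least eleven electrons
is non-zero almost everywhere on the coalescence plane of two electrons, unless it is
antisymmetric in these electrons, in which case it vanishes there to first order exactly.
With at least seven electrons, the density of every eigenfunction is positive at every nucleus.
For eleven or more electrons it follows that the one-particle density matrix is singular at every
point of the diagonal, and that the coefficients in the known $k^{-8/3}$ and $k^{-10/3}$
asymptotics of its eigenvalues are strictly positive.
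\end{abstract}

\maketitle

\section{Introduction}

In this paper we find the order to which a molecular eigenfunction vanishes when two particles
collide. This order governs the singularity of the one-particle density matrix on the diagonal.
Consider $N$ electrons at $x_1,\dots,x_N\in\R^3$ and $N_0\ge1$ nuclei with charges $Z_l>0$, fixed at distinct
points $R_l\in\R^3$. The Schr\"odinger operator
\begin{align*}
H=-\Delta+V,\qquad
V(\bx)=-\sum_{j=1}^N\sum_{l=1}^{N_0}\frac{Z_l}{|x_j-R_l|}+\sum_{1\le j<k\le N}\frac1{|x_j-x_k|},
\end{align*}
is self-adjoint on $\plainH2(\R^{3N})$. Throughout, $\psi\not=0$ is an eigenfunction, $H\psi=E\psi$.
The eigenvalue $E$ may be discrete or embedded, and no permutation symmetry is assumed.
Writing $\hat\bx_j$ for the variables other than $x_j$, define the one-particle density matrix and the density by
\begin{align*}
\g(x,y)=\sum_{j=1}^N\int_{\R^{3N-3}}\psi(x,\hat\bx_j)\overline{\psi(y,\hat\bx_j)}\,d\hat\bx_j,
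\qquad \rho(x)=\g(x,x).
\end{align*}
Let $\lambda_1\ge\lambda_2\ge\dots$ be the positive eigenvalues (occupation numbers) of the operator with kernel $\g$.

By T.~Kato's theorem \cite{Kato}, $\psi$ is locally Lipschitz and satisfies cusp conditions on the
\textit{coalescence planes} $x_j=x_k$ and $x_j=R_l$. Call a point of such a plane \textit{simple} if it lies on
no other plane. The simple points form a connected subset of full measure in the plane.
According to \cite[Theorem 1.4]{FHOS09}, near each of them
\begin{align}\label{eq:rep}
\psi=\xi+|x_j-x_k|\,\eta,\qquad\textup{respectively}\qquad \psi=\xi+|x_j-R_l|\,\eta,
\end{align}
with real analytic $\xi$ and $\eta$. On the plane, $\eta$ is a non-zero constant multiple of $\psi$. So a cusp is
present exactly where $\psi\not=0$.

The density is real analytic away from the nuclei \cite{FHOS04}. P.~Hearnshaw and A.~V.~Sobolev \cite{HS22}
proved that $\g(x,y)$ is real analytic away from the nuclei and the diagonal, see also \cite{JN}.
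They argued indirectly that it cannot be smooth on the diagonal, where J.~Cioslowski \cite{Cios} had predicted
a singularity $|x-y|^5$. Upper bounds for this singularity were found in \cite{HS23}, and \cite{Hearn} shows that
the fifth derivatives of $\g$ are locally bounded away from the nuclei.
On the spectral side, $k^{8/3}\lambda_k$ has a limit as $k\to\infty$ \cite{Sob}, and for totally antisymmetric
$\psi$ so does $k^{10/3}\lambda_k$ \cite{FS}. These limits are expressed through the values of $\psi$,
respectively $\nabla\psi$, on the planes $x_j=x_k$. They are proved to be \textit{non-negative}.

To conclude that the singularity is really there, and that the two exponents are the true ones, one must know that
these values do not vanish identically. For a pair of electrons in a singlet configuration this is commonly taken for
granted, see \cite[Remark 2.4]{Sob} and \cite[Sect.~1.2]{FS}. It is clear if $\psi$ is positive, but ground states of three or
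more electrons change sign, and we know of no earlier proof for them. It does not follow from the cusp conditions or from symmetry.
Indeed, the doubly excited $^1P^e$ states of helium have the form
\begin{align}\label{eq:example}
\psi=(x_1\times x_2)_3\,\phi(|x_1|,|x_2|,|x_1-x_2|),\qquad \phi(s,t,r)=-\phi(t,s,r).
\end{align}
They are symmetric in $x_1,x_2$, and yet they vanish for $x_1=x_2$, as well as for $x_1=0$.
Nor do the usual unique continuation theorems help, since the planes have codimension three.

Our main result is that this never happens when there are sufficiently many electrons.

\begin{thm}\label{thm:ee}
Suppose that
\begin{align}\label{eq:N}
N\ge 12-\min\{N_0,3\},
\end{align}
which is always the case for $N\ge11$. Let $j\not=k$.
\begin{enumerate}
\item If $\psi$ is not antisymmetric under $x_j\leftrightarrow x_k$, then $\psi\not=0$ almost everywhere on the plane $x_j=x_k$.
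\item If $\psi$ is antisymmetric under $x_j\leftrightarrow x_k$, then $(\nabla_{x_j}-\nabla_{x_k})\psi\not=0$ almost everywhere
on this plane.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:en}
Suppose that $N\ge 8-\min\{N_0,4\}$, which is always the case for $N\ge7$. Then $\psi\not=0$ almost everywhere on each plane
$x_j=R_l$. In particular, $\rho(R_l)>0$ for all $l$.
\end{thm}

For comparison, \cite{FHOS08} proves that the spherical average of an atomic density is positive on every sphere of
\textit{positive} radius. Theorem \ref{thm:ee} has the following consequences for the density matrix.

\begin{cor}\label{cor:diag}
Assume \eqref{eq:N}, and let $x_0\in\R^3$ be arbitrary. If $\psi$ is not totally antisymmetric, then $\g$ is not $\plainC5$
in any neighbourhood of $(x_0,x_0)$. If $\psi$ is totally antisymmetric, then $\g$ is not $\plainC7$ in any such neighbourhood.
\end{cor}

In the first case the bound of \cite{Hearn} is therefore optimal at every point of the diagonal away from the nuclei.

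\begin{cor}\label{cor:eig}
Let $N_0=1$, $N\ge11$, and suppose that $\rho(x)\le C(1+|x|)^{-\beta}$ with some $\beta>10$, as is true for all discrete eigenvalues.
Then
\begin{align*}
0<\lim_{k\to\infty}k^{8/3}\lambda_k<\infty&\quad\textup{if $\psi$ is not totally antisymmetric},\\
0<\lim_{k\to\infty}k^{10/3}\lambda_k<\infty&\quad\textup{if $\psi$ is totally antisymmetric}.
\end{align*}
\end{cor}

We state this for atoms because the asymptotic formulas in \cite{FS} are written out for atoms. Their extension to molecules is noted there, and
the positivity then holds under \eqref{eq:N}.
For electrons with spin the results apply to each spin component of an eigenfunction. All components are totally antisymmetric only
if the total spin is $N/2$. Thus the first alternative in both corollaries is the one relevant to all states that are not fully polarized.

Example \eqref{eq:example} shows that both theorems need some lower bound on $N$. Our bounds come from the method, and we do not expect them to be optimal.
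The remaining small values of $N$ are not settled here.

The proof uses configurations in which several \textit{disjoint} pairs of particles collide at the same time, at different places.
Logarithms at triple collisions have been known since V.~A.~Fock's work \cite{Fock}, see also \cite{Morgan,FHOS05}.
We use a logarithm which is produced by two separate binary collisions, and which can be computed explicitly at every order of vanishing.
Here is a simplified example. Let $y_0,y_1\in\R^3$ be the relative coordinates of two pairs with a dipole--dipole coupling:
\begin{align*}
\Delta u=\Big(\frac{g_0}{|y_0|}+\frac{g_1}{|y_1|}+y_0\cdot Dy_1\Big)u,\qquad g_0g_1\det D\not=0.
\end{align*}
Suppose that the expansion of $u$ at the origin starts with $e\cdot y_0$, $e\not=0$. This term vanishes at $y_0=0$. However, the expansion of $u(0,y_1)$ contains
\begin{align*}
c\,g_0g_1\,(e\cdot Dy_1)\,|y_1|^6\log|y_1|,\qquad c\not=0.
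\end{align*}
The free harmonic terms of higher degree cannot cancel it, so $u(0,y_1)\not\equiv0$.

In general, differentiation with respect to the logarithm of the scale maps formal solutions to formal solutions, and it preserves the property of
vanishing at $y_0=0$. On the leading term it lowers the angular momentum in $y_0$, by a dipole or quadrupole operator determined by the second pair.
One such operator has a large kernel, but three dipole operators or five quadrupole operators have no common kernel. So with three or five auxiliary pairs
the angular momentum can be lowered to its least value, and this gives a contradiction. The electrons needed to form these pairs account for the bounds on $N$.

Several ingredients are borrowed. Smoothness of $\psi$ along the centres of colliding clusters comes from \cite{FHOS04,HS22}.
Expansions in powers and logarithms follow the method of V.~A.~Kondrat'ev \cite{Kon}; for the leading term at a general coalescence point see \cite{HOS}.
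We also rely on the strong unique continuation theorem of L.~Garrigue \cite{Gar}.

The plan of the paper is as follows. In Sect.~\ref{sect:main} we deduce Theorems \ref{thm:ee} and \ref{thm:en} from a local statement, Theorem \ref{thm:local}.
Sect.~\ref{sect:exp} constructs the expansions at a simultaneous collision, and Sect.~\ref{sect:log} computes their leading logarithmic term.
Theorem \ref{thm:local} is proved in Sect.~\ref{sect:proof}, and the corollaries in Sect.~\ref{sect:dm}. The Appendix contains two elementary sign computations.

We end the introduction by fixing some notation.

\textit{Harmonic polynomials.} $\CH_l$ is the space of complex homogeneous harmonic polynomials of degree $l$ on $\R^3$, and
$\CC=\{\zeta\in\mathbb C^3:\zeta\cdot\zeta=0\}$ is the null cone. The cone $\CC$ is an irreducible variety, and a non-zero element of $\CH_l$ does not vanish identically on it.

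\textit{Types.} For $y=(y_0,\dots,y_m)$, $y_j\in\R^3$, we write $r_j=|y_j|$ and $\Delta_j=\Delta_{y_j}$. A function has \textit{type} $\bl=(l_0,\dots,l_m)$ if
it is a spherical harmonic of degree $l_j$ in $y_j/r_j$ for each $j$. We put $\CH_\bl=\CH_{l_0}\otimes\dots\otimes\CH_{l_m}$.
Multiplication by a polynomial of degree $s$ in $y_j$ changes $l_j$ by at most $s$.

\section{The main result}\label{sect:main}

\subsection{Simultaneous collisions}
A \textit{pair} consists of two electrons (an electronic pair), or of an electron and a nucleus (a nuclear pair).
Fix pairs labelled $0,1,\dots,m$, such that no particle belongs to two of them. For the $j$th pair define
\begin{align*}
&y_j=\frac{x-x'}{\sqrt2},&& a_j=\frac{x+x'}2,&& g_j=\frac1{\sqrt2},&&\mu_j=2&&\textup{for electrons $x,x'$},\\
&y_j=x-R_l,&& a_j=R_l,&& g_j=-Z_l,&&\mu_j=1&&\textup{for an electron $x$ and $R_l$}.
\end{align*}
Let $q$ consist of the vectors $\sqrt2a_j$ for the electronic pairs, and the positions of the unpaired electrons.
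Then $(y,q)$ are Euclidean coordinates on $\R^{3N}$, and the Schr\"odinger equation becomes
\begin{align}\label{eq:main}
\Delta_y\psi=\sum_{j=0}^m\frac{g_j}{r_j}\,\psi+W(y,q)\psi-\Delta_q\psi.
\end{align}
Let $q$ range over a small ball $Q$, on whose closure the points $a_j$ and the positions of the unpaired particles are all distinct.
Then $W$ is real analytic near $\{0\}\times\overline Q$. It is even in $y_j$ if the $j$th pair is electronic.
Hence every term of its Taylor series in $y$ has degree either $0$ or at least $\mu_j$ in $y_j$.

If pair $0$ is electronic, we assume that $\psi$ is even or odd in $y_0$, and we put $\sigma=0$ or $\sigma=1$ accordingly. If it is nuclear, we put $\sigma=0$.
On the set where $y_0=0$ and all the other $y_j$ are non-zero, define the trace
\begin{align*}
\Tr u=u|_{y_0=0}\quad\textup{if }\sigma=0,\qquad \Tr u=\nabla_{y_0}u|_{y_0=0}\quad\textup{if }\sigma=1.
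\end{align*}

\begin{thm}\label{thm:local}
Let $m=2\mu_0+1$, and suppose that at most three of the pairs $1,\dots,m$ are nuclear. Then $\Tr\psi$ does not vanish identically
in any neighbourhood of $\{0\}\times Q$.
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:ee} and \ref{thm:en}]
By \eqref{eq:rep}, the functions in question are real analytic on the connected set of simple points of the plane.
(In the antisymmetric case $\eta$ vanishes on the plane, so $\nabla\psi=\nabla\xi$ there.) It thus suffices to show that they do not vanish identically.

For Theorem \ref{thm:ee}, let pair $0$ consist of electrons $j$ and $k$. In case (1), replace $\psi$ by its symmetric part under $x_j\leftrightarrow x_k$.
This is a non-zero eigenfunction with the same values on the plane. Add $\nu=\min\{N_0,3\}$ nuclear pairs and $5-\nu$ electronic pairs. This takes
$2+\nu+2(5-\nu)=12-\nu$ electrons, so Theorem \ref{thm:local} applies.

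For Theorem \ref{thm:en}, let pair $0$ consist of electron $j$ and nucleus $l$. Add $\nu=\min\{N_0-1,3\}$ nuclear pairs and $3-\nu$ electronic pairs. This takes
$7-\nu=8-\min\{N_0,4\}$ electrons.
\end{proof}

Sections \ref{sect:exp}--\ref{sect:proof} are devoted to the proof of Theorem \ref{thm:local}.

\subsection{Coupling between the pairs}
For $1\le k\le m$, let $W_k(y_0,y_k;q)$ be the part of the Taylor series of $W$ which has degree $\mu_0$ in $y_0$, degree $\mu_k$ in $y_k$, and degree zero in the
other $y_j$. It comes from the repulsion between the electrons of pairs $0$ and $k$, so
\begin{align*}
W_k=C_k\,(y_0\cdot\nabla_a)^{\mu_0}(y_k\cdot\nabla_a)^{\mu_k}\frac1{|a|}\bigg|_{a=a_0-a_k},\qquad C_k\not=0.
\end{align*}
In particular, $W_k$ is harmonic in each of $y_0$ and $y_k$.

\begin{lem}\label{lem:span}
Under the conditions of Theorem \ref{thm:local}, for every $q\in Q$ the polynomials $W_k(\,\cdot\,,\zeta_k;q)$, $k=1,\dots,m$, form a basis of $\CH_{\mu_0}$ for all
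$(\zeta_1,\dots,\zeta_m)$ in a non-empty Zariski open subset of $\CC^m$.
\end{lem}

\begin{proof}
The span of $W_k(\,\cdot\,,\zeta;q)$, $\zeta\in\CC$, has dimension equal to the rank of the form
\begin{align*}
(M,M')\mapsto M(\nabla)M'(\nabla)|a|^{-1},\qquad M\in\CH_{\mu_0},\ M'\in\CH_{\mu_k}.
\end{align*}
Put $a=a_0-a_k$ on the third axis, and let $\p_\pm=\p_1\pm i\p_2$. Modulo the Laplacian, the operators $M(\nabla)$, $M\in\CH_\mu$, have the basis
$\p_\pm^s\p_3^{\mu-s}$, $0\le s\le\mu$, and $\p_+\p_-=-\p_3^2$. By axial symmetry the form pairs $\p_+^s$ only with $\p_-^s$, and then its value is
$\pm\p_3^{\mu_0+\mu_k}|a|^{-1}\not=0$. The rank is therefore $2\min\{\mu_0,\mu_k\}+1$.

This rank is at least $3$, and it equals $m=\dim\CH_{\mu_0}$ for electronic pairs. Choosing the vectors $\zeta_k$ one after another, nuclear pairs first,
we obtain $m$ independent polynomials. Independence is a Zariski open condition.
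\end{proof}

\section{Expansions at a simultaneous collision}\label{sect:exp}

\subsection{Quasi-homogeneous functions}
Let $Y\in\R^n$, $n\ge6$. A function is \textit{quasi-homogeneous} of degree $d$ if it is annihilated by a power of $Y\cdot\nabla_Y-d$.
Equivalently, it is a polynomial in $\log|Y|$ whose coefficients are homogeneous of degree $d$. We need two standard facts for integer $d\ge0$. Both follow by expansion in
spherical harmonics.

(F1) There is a linear operator $G$, commuting with rotations, which maps a quasi-homogeneous $f\in\plainL2\loc(\R^n\setminus\{0\})$ of degree $d-2$ to a quasi-homogeneous
$Gf\in\plainH2\loc(\R^n\setminus\{0\})$ of degree $d$, such that $\Delta Gf=f$. If $f$ is homogeneous, then
\begin{align}\label{eq:logcoef}
(Y\cdot\nabla_Y-d)\,Gf=(2d+n-2)^{-1}h,
\end{align}
where $h$ is the homogeneous harmonic polynomial of degree $d$ obtained by orthogonal projection of $f$ on the unit sphere.

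(F2) A quasi-homogeneous function of degree $d$ which is harmonic on $\R^n\setminus\{0\}$ is a polynomial.

For a function $u(Y,z)$ depending on a parameter $z$, write $u=O(b)$ if
\begin{align*}
\|\p_z^\alpha u(\delta\,\cdot\,,z)\|_{\plainH2(\{1<|Y|<2\})}\le C_\alpha\delta^b\quad\textup{as}\quad\delta\to0,
\end{align*}
for all $\alpha$, locally uniformly in $z$. We write $O_0(b)$ for the same bound with $\plainL2$ in place of $\plainH2$.

\begin{lem}\label{lem:exp}
Let $Y=(y_0,\dots,y_k)$, $k\ge1$, and $U=\sum_{j\le k}g_j/r_j$. Let $B$ be a ball centred at $Y=0$. Let $\CU$ be a linear space of functions $u(Y,z)$, smooth in $z$
with values in $\plainH2(B)$, which is closed under differentiation in $z$. Suppose that each $u\in\CU$ satisfies
\begin{align}\label{eq:sys}
\Delta_Yu=Uu'+\sum_i\omega_iu^{(i)},
\end{align}
where the sum is finite, $u',u^{(i)}\in\CU$, and the functions $\omega_i(Y,z)$ are smooth. Then for each $u\in\CU$ there are unique quasi-homogeneous functions
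$u_d$ of degree $d=0,1,\dots$ in $Y$, smooth in $z$ with values in $\plainH2\loc$, such that
\begin{align}\label{eq:exp}
u=\sum_{d<b}u_d+O(b)\quad\textup{for all}\quad b\notin\mathbb Z.
\end{align}
If $\sigma=1$, suppose in addition that all elements of $\CU$ are odd in $y_0$. Then $\Tr u=0$ implies $\Tr u_d=0$ for all $d$.
\end{lem}

\begin{proof}
Put $n=3k+3$ and $b_0=-n/2-1/4$, so that $b_0>2-n$. We first check that for non-integer $b>b_0$,
\begin{align}\label{eq:improve}
v=O(b_0),\quad \Delta v=O_0(b-2)\quad\Longrightarrow\quad v=h+O(b),
\end{align}
where $h$ is a harmonic polynomial of degree less than $b$. Subtract from the Newton kernel at $Y-X$ its Taylor terms in $Y$ of degree less than $b$.
Integrate the result against $\Delta v(X)$ over a small punctured ball. Summation over dyadic shells shows that this gives a function $v_1=O(b)$ with
$\Delta v_1=\Delta v$. The function $v-v_1$ is harmonic in the punctured ball, and its singularity is removable since $b_0>2-n$. Taylor's formula now gives \eqref{eq:improve}.
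These operations are linear, bounded and independent of $z$, so they commute with $\p_z$.

Since $u\in\plainH2(B)$, formula \eqref{eq:exp} holds with $b=b_0$. Suppose that it holds for some non-integer $b\ge b_0$ and all $u\in\CU$. By \eqref{eq:sys} and Hardy's inequality,
$\Delta u=\sum_{1\le d<b+1}f_d+O_0(b-1)$, where $f_d$ is quasi-homogeneous of degree $d-2$. Applying \eqref{eq:improve} to $u-\sum Gf_d$ gives \eqref{eq:exp} with $b+1$.
This proves existence. An expansion of this kind is unique, even in the sense of distributions, and it may be differentiated termwise in that sense.
In particular, \eqref{eq:sys} holds term by term.

For $\sigma=0$ the last claim follows from the boundedness of the trace map on $\plainH2$ in codimension three. Let $\sigma=1$.
For an odd function $\phi\in\plainH2(\R^3)$, the identity $\phi(x)=\int_0^1x\cdot\nabla\phi(tx)\,dt$ and Hardy's inequality give
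\begin{align*}
\big\||x|^{-2}\phi\big\|_{\plainL2}\le2\big\||x|^{-1}\nabla\phi\big\|_{\plainL2}\le C\|\phi\|_{\plainH2}.
\end{align*}
So multiplication by $1/r_0$ maps functions in $\plainH2$ that are odd in $y_0$ boundedly into $\plainH1$. The remainder $v$ in \eqref{eq:exp} satisfies
$\Delta v=Uv'+O(b-2)$, where $v'=O(b-1)$ is odd in $y_0$. By elliptic regularity, $v(\delta\,\cdot\,,z)$ is bounded by $C\delta^b$ in $\plainH3$ on compact sets where
$y_1,\dots,y_k\not=0$. The same argument shows that $u$ and $u_d$ are in $\plainH3\loc$ there. The trace of the gradient is bounded on $\plainH3$, and the claim follows.
\end{proof}

\subsection{Formal solutions}
We expand first as all the $y_j$ tend to zero. Then we expand each term as $(y_0,\dots,y_{m-1})\to0$, and so on.
At \textit{level} $k$, $1\le k\le m$, we call $Y=(y_0,\dots,y_k)$ the \textit{inner} variables, and $y_{k+1},\dots,y_m,q$ the \textit{outer} ones.
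Put $\SE_j=\sum_{i\le j}y_i\cdot\nabla_{y_i}$.

\begin{defn}
A \textit{term} of level $k$ and multi-degree $\bd=(d_k,\dots,d_m)$, $d_j\in\mathbb N_0$, is a function on the set $\{Y\not=0,\ y_j\not=0\textup{ for }j>k,\ q\in Q\}$
with the following properties:
\begin{enumerate}
\item it is smooth in the outer variables with values in $\plainH2\loc$;
\item it has a definite type $\bl$;
\item it is annihilated by a power of $\SE_j-d_j$ for each $j\ge k$.
\end{enumerate}
A \textit{series} is a formal sum $u=\sum_\bd u_\bd$, where each $u_\bd$ is a finite sum of terms of multi-degree $\bd$.
It is a \textit{formal solution} if it satisfies \eqref{eq:main} in each multi-degree, with $W$ replaced by its Taylor series in $y$.
It is \textit{traceless} if $\Tr u_\bd=0$ for all $\bd$. When pair $0$ is electronic, we only consider formal solutions with the same parity in $y_0$ as $\psi$.
\end{defn}

At level $k$ we write the equation as
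\begin{align}\label{eq:level}
\Delta_Yu=Uu+Ku,\qquad U=\sum_{j\le k}\frac{g_j}{r_j},\qquad K=W-\Delta_q+\sum_{j>k}\Big(\frac{g_j}{r_j}-\Delta_j\Big).
\end{align}
It expresses $\Delta_Yu_\bd$ through finitely many $u_{\bd'}$ with $d_k'<d_k$. This allows induction on the \textit{inner degree} $d_k$.
Note that the trace is equivariant under rotations of each $y_j$. Hence every term of a traceless series, whatever its type, has zero trace.

Define
\begin{align*}
\SL u=\sum_\bd(\SE_k-d_k)u_\bd.
\end{align*}
This is the derivative with respect to $\log|Y|$. Each operator in \eqref{eq:level} is a sum of operators homogeneous in $Y$, and the trace commutes with dilations of $Y$ up to a scalar factor.
Therefore \textit{$\SL$ maps traceless formal solutions to traceless formal solutions.}

\begin{lem}\label{lem:descent}
\begin{enumerate}
\item The expansion of $\psi$ as $y\to0$ is a non-zero formal solution of level $m$. Its terms satisfy $l_0+\dots+l_m\le d_m$. It is traceless if $\Tr\psi=0$ near $\{0\}\times Q$.
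\item Let $u$ be a traceless formal solution of level $k\ge2$. Expanding its terms as $(y_0,\dots,y_{k-1})\to0$ gives a traceless formal solution of level $k-1$.
The expansion of a term consists of terms with the same type and the same $d_k,\dots,d_m$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Derivatives in $q$ commute with the singular part of the potential, as the cluster derivatives do in \cite{FHOS04,HS22}. If $\p_q^\alpha\psi\in\plainH1\loc$, and the $q$-derivatives of lower order are in $\plainH2\loc$, then
\eqref{eq:main} and Hardy's inequality give $\Delta\p_q^\alpha\psi\in\plainL2\loc$. By induction, $\p_q^\alpha\psi\in\plainH2\loc$ near $\{0\}\times Q$ for all $\alpha$.
So Lemma \ref{lem:exp} applies to the span of these derivatives, with $z=q$.

Suppose that the bound on the types holds in all degrees less than $d$. By \eqref{eq:level}, the part of $\psi_d$ with $\sum l_j>d$ is then harmonic.
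By (F2) it is a polynomial of degree $d$, and so it is zero.

If all $\psi_d$ vanished, then $\int_{|\bx-\bx_0|<\delta}|\psi|^2\,d\bx=O(\delta^s)$ for every $s$, at any point $\bx_0\in\{0\}\times Q$.
By \cite[Sect.~1.2]{Gar}, an $\plainH2\loc$-solution with this property is zero, provided the one- and two-body potentials belong to $\plainL{p}\loc(\R^3)$ with some $p>2$.
This covers the Coulomb potentials, and contradicts $\psi\not=0$.

(2) Take $z=(y_k,\dots,y_m,q)$ with $y_k\not=0$. Derivatives in $z$ commute with $1/r_j$ for $j<k$. By \eqref{eq:level}, Hardy's inequality and elliptic regularity, induction on $d_k$ shows that
each $u_\bd$ is smooth in $z$ with values in $\plainH2\loc(\R^{3k})$. Move $\Delta_ku_\bd$ to the right-hand side of \eqref{eq:level}. Then the span of all
$\p_z^\alpha u_\bd$ satisfies the conditions of Lemma \ref{lem:exp} in the variables $(y_0,\dots,y_{k-1})$.
By uniqueness, the expansions commute with the projections on types, with the operators $\SE_j$, and with the operators in the equation.
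\end{proof}

\subsection{Weights}
Fix numbers
\begin{align}\label{eq:c}
0<c_0<c_m<c_{m-1}<\dots<c_1<1,
\end{align}
such that $1,c_0,\dots,c_m$ are linearly independent over $\mathbb Q$, and put $\beta_j=c_j/\mu_j$. The \textit{weight} of a term is
\begin{align*}
w=d_m+(1-\beta_0)l_0-\sum_{j=1}^m(1-\beta_j)l_j.
\end{align*}
It determines $d_m$ and $\bl$, and it is unchanged on passing to the next level. The operators $\Delta_j$ lower the weight by $2$, the factors $1/r_j$ lower it by $1$,
and $\Delta_q$ preserves it. The reason for the definition is the following property.

(W) Multiplication by a homogeneous polynomial of degree $s$ in $y_j$ raises the weight by at least $\beta_js$.
Equality holds only for the component in which $l_0$ is lowered by $s$ (if $j=0$), or $l_j$ is raised by $s$ (if $j\ge1$).

Let $P$ be a homogeneous harmonic polynomial in $y$ of a given degree and type, with coefficients smooth in $q$. It can be viewed as a series of any level, and it has a definite weight $w$.
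We say that $u$ has \textit{principal part} $P$ if all terms of $u-P$ have weight greater than $w$. The degree and the type are regarded as part of the data, so $P$ may vanish.

\begin{lem}\label{lem:princ}
The expansion of $\psi$ has a principal part $P\not=0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:descent}(1), its terms satisfy $w\ge d_m\min_j\beta_j$. So there is a non-zero term $P$ of least weight $w$. The part of the equation of weight $w-2$ reads
$\Delta_yP=0$, and $P$ is a polynomial by (F2).
\end{proof}

\section{The logarithmic term}\label{sect:log}

In this section we find the principal part of $\SL u$ from that of $u$.

\subsection{Removing one cusp}
Let $x\in\R^3$, $r=|x|$ and $g\not=0$. For $A\in\CH_l$ we have
\begin{align*}
\Delta(r^nA)=\varkappa_nr^{n-2}A,\qquad \varkappa_n=n(n+2l+1).
\end{align*}
Define an operator on formal series by $T(r^nA)=\sum_{s\ge0}\tau_{n,s}r^{n+s}A$, $n\ge-1$. Here $\tau_{n,0}=1$, $\tau_{-1,s}=0$ for $s\ge1$, and
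\begin{align*}
\varkappa_{n+s}\tau_{n,s}=g\,\tau_{n,s-1}+\varkappa_n\tau_{n-2,s},\qquad n\ge0,\ s\ge1.
\end{align*}
The last summand is absent for $n=0$. The operator $T$ preserves the type, and $T-1$ raises the degree, so $T$ is invertible. The recursion says that
\begin{align}\label{eq:inter}
(\Delta-g/r)\,T(r^nA)=T\Delta(r^nA),\qquad n\ge0.
\end{align}
We have $\tau_{2n,1}=g\,t(n,n+l)$, where the numbers $t(n,p)$, $0\le n\le p$, are determined by
\begin{align}\label{eq:t}
(2n+1)(2p+2)\,t(n,p)=1+2n(2p+1)\,t(n-1,p-1).
\end{align}

Let $M\in\CH_\mu$, $\mu\ge1$, and decompose $MA$ into types. The component of type $l+\mu$ is the polynomial $A^+\in\CH_{l+\mu}$ which coincides with $MA$ on $\CC$.
For $l\ge\mu$ the component of type $l-\mu$ is $r^{2\mu}A^-$, where $A^-$ is a positive multiple of $M(\nabla)A$, with a factor depending only on $l$ and $\mu$.
This follows from $\Delta^\mu(MA)=2^\mu\mu!\,M(\nabla)A$.

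The operator $T^{-1}MT-M$ raises the degree by at least $\mu+1$. Its part which raises the degree by exactly $\mu+1$ is the commutator of $M$ with the first-order part of $T$.
Applied to $r^{2n}A$, this part has the following components of types $l+\mu$ and $l-\mu$:
\begin{align}\label{eq:delta}
\begin{split}
g\,\delta_n^+\,r^{2n+1}A^+,&\qquad \delta_n^+=t(n,n+l)-t(n,n+l+\mu),\\
g\,\delta_n^-\,r^{2n+2\mu+1}A^-,&\qquad \delta_n^-=t(n,n+l)-t(n+\mu,n+l).
\end{split}
\end{align}
By Lemma \ref{lem:mono} in the Appendix,
\begin{align}\label{eq:sign}
\delta_n^+>0\quad\textup{and}\quad\delta_n^-<0\quad\textup{for all}\quad n\ge0.
\end{align}

\subsection{Two cusps}
Fix $k\in\{1,\dots,m\}$, a degree $d$, and a type $\bl$ with $l_0\ge\mu_0$. The homogeneous harmonic polynomials in $y$ of this degree and type form a space
$\CH_\bl\otimes\CP_{\bl,d}$, where $\CP_{\bl,d}$ consists of polynomials in $r_0^2,\dots,r_m^2$. Let
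\begin{align*}
d'=d+\mu_0+\mu_k+4,
\end{align*}
and let $\bl'$ be obtained from $\bl$ by lowering $l_0$ by $\mu_0$ and raising $l_k$ by $\mu_k$.

Write $W_k$ as a sum of products $M(y_0)M'(y_k)$ of harmonic polynomials. For each product, apply $A\mapsto A^-$ in the variable $y_0$ and $A\mapsto A^+$ in the variable $y_k$.
Summing, we get a map $\CS_k=\CS_k(q):\CH_\bl\to\CH_{\bl'}$. For $\zeta\in\CC^m$ let $\ev_\zeta:\CH_\bl\to\CH_{l_0}$ be evaluation at $y_j=\zeta_j$, $j\ge1$. Then
\begin{align}\label{eq:ev}
\ev_\zeta\CS_k=C\,W_k(\nabla_{y_0},\zeta_k;q)\,\ev_\zeta,\qquad C>0.
\end{align}
For $\Theta\in\CH_\bl$ and $p=\sum_\bn p_\bn\prod_jr_j^{2n_j}\in\CP_{\bl,d}$ put
\begin{align}\label{eq:F}
F[\Theta p]=g_0g_k\,(\CS_k\Theta)\,r_0^{2\mu_0+1}r_k\sum_\bn\delta_{n_0}^-\delta_{n_k}^+\,p_\bn\prod_jr_j^{2n_j},
\end{align}
and extend $F$ by linearity. Here $\delta^-$ is taken with $(l,\mu)=(l_0,\mu_0)$, and $\delta^+$ with $(l,\mu)=(l_k,\mu_k)$. The function $F[P]$ is homogeneous of degree $d'-2$.

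Let $G_0$ be the operator from (F1) in the variables $(y_0,y_k)\in\R^6$, and let $\Delta^\perp$ be the Laplacian in the remaining $y_j$. Since $F[P]$ is a polynomial in those variables,
\begin{align}\label{eq:vstar}
v_P=\sum_{s\ge0}(-\Delta^\perp)^sG_0^{s+1}F[P]
\end{align}
is a finite sum. It belongs to $\plainH2\loc$ and satisfies $\Delta_yv_P=F[P]$. Define
\begin{align*}
\Lambda_kP=(\SE_m-d')\,v_P.
\end{align*}

\begin{lem}\label{lem:inj}
The function $\Lambda_kP$ is a harmonic polynomial of degree $d'$ and type $\bl'$. Moreover,
\begin{align*}
\Lambda_k=\CS_k\otimes\CR,
\end{align*}
with an injective map $\CR:\CP_{\bl,d}\to\CP_{\bl',d'}$ which does not depend on $q$.
\end{lem}

\begin{proof}
Since $F[P]$ is homogeneous, $\Lambda_kP$ is harmonic, and it is a polynomial by (F2). The operators $G_0$, $\Delta^\perp$ and $\SE_m$ commute with rotations of each $y_j$.
So on functions of type $\bl'$ they act on the radial factor only. Together with \eqref{eq:F}, this gives the tensor product form.

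Let $0\not=p\in\CP_{\bl,d}$, and let $2n$ be the lowest degree in $(r_0,r_k)$ that occurs in $p$. Multiplied by any $\Theta\in\CH_\bl$, the part of $p$ of this degree is harmonic in $(y_0,y_k)$.
Its coefficient at each monomial in the other $r_j$ therefore has the form
\begin{align*}
C\sum_{i+j=n}(-1)^ib_{ij}\,r_0^{2i}r_k^{2j},\qquad b_{ij}>0,
\end{align*}
and $C\not=0$ for at least one monomial. The part of $\CR p$ of lowest possible degree in $(r_0,r_k)$ comes from these coefficients, through the summand $s=0$ in \eqref{eq:vstar}.
By \eqref{eq:logcoef}, it remains to show that for non-zero $A\in\CH_{l_0'}$ and $B\in\CH_{l_k'}$ the function
\begin{align*}
f=A(y_0)B(y_k)\sum_{i+j=n}(-1)^ib_{ij}\,\delta_i^-\delta_j^+\,r_0^{2i+2\mu_0+1}r_k^{2j+1}
\end{align*}
is not orthogonal on $\mathbb S^5$ to the spherical harmonics of degree $\deg f+2$.

We have $\deg f+2=l_0'+l_k'+2\nu$ with $\nu=n+\mu_0+2$. Put $x=r_0^2$, $\alpha=l_0'+1/2$ and $\beta=l_k'+1/2$. Let $J$ be the Jacobi polynomial of degree $\nu$ for the weight $x^\alpha(1-x)^\beta$ on $(0,1)$.
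Then $ABJ(x)$ is a spherical harmonic of degree $\deg f+2$. Its inner product with $f$ is a non-zero multiple of
\begin{align*}
\sum_{i+j=n}(-1)^ib_{ij}\,\delta_i^-\delta_j^+\int_0^1x^{i+\mu_0+\frac12}(1-x)^{j+\frac12}J(x)\,x^\alpha(1-x)^\beta\,dx.
\end{align*}
By Lemma \ref{lem:jacobi} the integrals are non-zero, and their signs alternate with $i$. In view of \eqref{eq:sign}, all the summands have the same sign. So the sum is not zero.
\end{proof}

\subsection{The principal part of $\SL u$}

\begin{prop}\label{prop:step}
Let $u$ be a formal solution of level $k$ with principal part $P$ of type $\bl$, where $l_0\ge\mu_0$. Then $\SL u$ has principal part $\Lambda_kP$.
\end{prop}

\begin{proof}
Let $w$ be the weight of $P$. Then $\Lambda_kP$ has weight $w+\theta$, where
\begin{align*}
\theta=4+c_0+c_k<6.
\end{align*}
We split $u$ into a part free of $\log|Y|$ and a part of weight at least $w+\theta$.

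\underline{Step 1. The splitting.}
Let $\CF$ be the space of series whose terms are polynomials in $y_j$ and $r_j$, $j\le k$, with coefficients depending on the outer variables.
Each such term is uniquely a sum, over $I\subset\{0,\dots,k\}$, of products of $\prod_{j\in I}r_j$ and a polynomial in $Y$. Let $\pi_0$, $\pi_1$ and $\pi_2$ be the projections on the summands with
$|I|=0$, $|I|=1$ and $|I|\ge2$ respectively. Let $T=T_0\cdots T_k$, where $T_j$ is the operator of \eqref{eq:inter} in the variable $y_j$, with $g=g_j$.
Put $\tilde K=T^{-1}KT$. By \eqref{eq:inter},
\begin{align}\label{eq:conj}
(\Delta_Y-U-K)\,Ta=T(\Delta_Ya-\tilde Ka),\qquad a\in\CF.
\end{align}
We construct $a=a^0+a^1\in\CF$, with $a^s=\pi_sa$, such that
\begin{align}
\Delta_Ya^s&=\pi_s\tilde Ka,\qquad s=0,1,\label{eq:a}\\
v&=G\big((U+K)v+f\big),\quad\textup{where}\quad v=u-Ta,\quad f=T\pi_2\tilde Ka.\label{eq:v}
\end{align}
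Here $G$ acts in the variables $Y$.

Suppose that $a$ has been found in all inner degrees less than $d$. Then the right-hand sides of \eqref{eq:a} are known in inner degree $d-2$.
The equation for $a^0$ has a polynomial solution. The equation for $a^1$ is solvable too. Indeed, $\Delta_j$ maps $r_j\mathbb C[y_j]$ bijectively onto $r_j^{-1}\mathbb C[y_j]$, and
the Laplacian in the other inner variables is locally nilpotent on polynomials. So a finite Neumann series gives a solution, and this solution operator raises the weight by $2$.
By \eqref{eq:conj}, in inner degree $d-2$ we now have
\begin{align}\label{eq:veq}
\Delta_Yv=(U+K)v+f.
\end{align}
By (F2), the two sides of \eqref{eq:v} differ in inner degree $d$ by harmonic polynomials in $Y$. We add these to $a^0$. This does not affect \eqref{eq:a}, and it makes \eqref{eq:v} true.
The construction is complete.

\underline{Step 2. The weights.}
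The summands of $K$ that do not involve $Y$ commute with $T$ and with the projections $\pi_s$. They lower the weight by at most $2$.
Every other summand is a product of a function of $q$ and homogeneous polynomials $M_j(y_j)$. Conjugation by $T$ replaces $M_j$ by $T_j^{-1}M_jT_j$ for $j\le k$.
A non-constant $M_j$ has degree at least $\mu_j$. By (W), it raises the weight by at least $c_j$, and $T_j^{-1}M_jT_j-M_j$ raises the weight by at least $1+c_j$.
Only the latter operator can change whether $j$ belongs to $I$. Consequently:

$(*)$ a part of $\tilde K$ which changes the membership in $I$ of each index from a non-empty set $I'$ raises the weight by at least $\sum_{j\in I'}(1+c_j)$.

We claim that
\begin{enumerate}
\item[(a)] all terms of $a-P$ have weight greater than $w$;
\item[(b)] all terms of $a^1$ have weight at least $w+3$;
\item[(c)] all terms of $v$ have weight at least $w+\theta$.
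\end{enumerate}
Suppose that this holds in inner degrees less than $d$, and consider $\tilde Ka$ in inner degrees up to $d-2$. By $(*)$, the weights in $\pi_1\tilde Ka$ are at least $w+1$.
This gives (b) in degree $d$. Next, the weights in $\pi_2\tilde Ka^1$ are at least $w+4>w+\theta-2$. By \eqref{eq:c}, $c_0$ and $c_k$ are the two smallest of the numbers $c_0,\dots,c_k$.
So the weights in $\pi_2\tilde Ka^0$ are at least $w+2+c_0+c_k=w+\theta-2$. Hence $f$ has weight at least $w+\theta-2$.
Since $G(U+K)$ does not lower weights, \eqref{eq:v} gives (c) in degree $d$. Finally, (a) follows from $a=u-v-(T-1)a$. The claim is proved.

The same count identifies the part of $f$ of weight exactly $w+\theta-2$. It must come from the part $P$ of $a^0$, and from summands of $W$ of degree $\mu_0$ in $y_0$, degree $\mu_k$ in $y_k$, and degree zero in
the other $y_j$. These summands add up to $W_k$. In both variables only the first-order commutator with $T$ contributes, and by (W) only the component of type $\bl'$ does.
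By \eqref{eq:delta}, this part of $f$ is $F[P]$.

\underline{Step 3. The logarithm.}
The terms of $Ta$ are homogeneous in $Y$, so $\SL u=\SL v$. Let $v'$ be the part of $v$ of weight $w+\theta$. By \eqref{eq:veq} and Step 2, $\Delta_yv'=F[P]$.
The function $v_P$ from \eqref{eq:vstar} is a finite series of level $k$ which satisfies the same equation. Thus
\begin{align*}
\Delta_Y(v'-v_P)=-\sum_{j>k}\Delta_j(v'-v_P).
\end{align*}
By induction on the inner degree and (F2), all terms of $v'-v_P$ are polynomials in $Y$. Therefore $\SL v'=\SL v_P$.
Since $v_P$ is a polynomial in $y_{k+1},\dots,y_m$, we have $\SL v_P=(\SE_m-d')v_P=\Lambda_kP$. All other terms of $\SL v$ have weight greater than $w+\theta$.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}\label{sect:proof}

Suppose that $\Tr\psi=0$ near $\{0\}\times Q$. By Lemmata \ref{lem:descent} and \ref{lem:princ}, there is a traceless formal solution of level $m$ with a principal part $P\not=0$.
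Let $\bl$ be the type of $P$. Since $P$ inherits the parity of $\psi$ when $\mu_0=2$, the number $n=(l_0-\sigma)/\mu_0$ is a non-negative integer.

Fix $q\in Q$ such that $P(\,\cdot\,,q)\not=0$, and write
\begin{align*}
P(\,\cdot\,,q)=\sum_i\Theta_ip_i,\qquad \Theta_i\in\CH_\bl,\quad\Theta_1\not=0,
\end{align*}
with linearly independent radial polynomials $p_i$. The variety $\CC^m$ is irreducible. So by Lemma \ref{lem:span} we can choose $\zeta\in\CC^m$ such that $A=\ev_\zeta\Theta_1\not=0$, and such that
the polynomials $S_k=W_k(\,\cdot\,,\zeta_k;q)$ form a basis of $\CH_{\mu_0}$.

A non-zero element of $\CH_l$ with $l\ge\mu_0$ cannot be annihilated by all the operators $S_k(\nabla)$. Indeed, together with the Laplacian (if $\mu_0=2$) they span all
derivatives of order $\mu_0$. Using this $n$ times, we find non-negative integers $n_1,\dots,n_m$ with sum $n$, such that
\begin{align}\label{eq:nonzero}
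S_1(\nabla)^{n_1}\cdots S_m(\nabla)^{n_m}A\not=0.
\end{align}

Apply the operator $\SL$ to our formal solution $n_m$ times. Pass to level $m-1$ by Lemma \ref{lem:descent}(2), which preserves the principal part, and apply $\SL$ there $n_{m-1}$ times.
Continue in this way down to level $1$. The result is a traceless formal solution. By Proposition \ref{prop:step}, its principal part is
\begin{align*}
P^*=\Lambda_1^{n_1}\cdots\Lambda_m^{n_m}P,
\end{align*}
which has type $\sigma$ in $y_0$. By Lemma \ref{lem:inj}, at the chosen point $q$ we have
\begin{align*}
P^*=\sum_i\big(\CS_1^{n_1}\cdots\CS_m^{n_m}\Theta_i\big)\,p_i^*,
\end{align*}
where the $p_i^*$ are again linearly independent. By \eqref{eq:ev} and \eqref{eq:nonzero}, the coefficient of $p_1^*$ is not zero. Hence $P^*\not=0$.

Since $P^*$ is harmonic, its part of lowest degree in $y_0$ is harmonic in $y_0$. This part has type $\sigma$ in $y_0$, so its degree in $y_0$ is exactly $\sigma$.
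Thus $\Tr P^*\not=0$. But $P^*$ is a sum of terms of a traceless series, and so $\Tr P^*=0$. This contradiction proves Theorem \ref{thm:local}, and with it Theorems \ref{thm:ee} and \ref{thm:en}. \qed

\section{The density matrix}\label{sect:dm}

\begin{proof}[Proof of Corollary \ref{cor:diag}]
Put $s=7$ if $\psi$ is totally antisymmetric, and $s=5$ otherwise. After relabelling, part (2) or part (1) of Theorem \ref{thm:ee}, respectively, applies to electrons $1$ and $2$.
Suppose that $\g\in\plainC{s}(B\times B)$ for some ball $B\subset\R^3$. Choose a simple point $(x^0,\hat\bx^0)$ of the plane $x_1=x_2$, with $x^0\in B$, at which $\psi\not=0$ (if $s=5$), or
$\nabla_{x_1}\psi\not=0$ (if $s=7$).

Substituting \eqref{eq:rep} in the equation gives
\begin{align*}
4\eta+2(x_1-x_2)\cdot(\nabla_{x_1}-\nabla_{x_2})\eta=\xi+O(|x_1-x_2|^2).
\end{align*}
Hence $\eta=\psi/4$ on the plane. In the antisymmetric case, $\eta=0$ and $\nabla_{x_1}\eta=\nabla_{x_1}\psi/8$ there.
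Take a real $\chi\in\plainC\infty_0(B)$, equal to $1$ near $x^0$, and a neighbourhood $\Omega$ of $\hat\bx^0$, both so small that \eqref{eq:rep} holds on a neighbourhood of $\supp\chi\times\overline\Omega$ and
$\chi(x_2)=1$ on $\Omega$. Put
\begin{align*}
I(p,\hat\bx)=\int\chi(x)e^{-ip\cdot x}\psi(x,\hat\bx)\,dx.
\end{align*}
The Fourier transform of $|x|$ equals $-8\pi|p|^{-4}$ for $p\not=0$. Therefore, uniformly in $\hat\bx\in\Omega$,
\begin{align*}
|I(p,\hat\bx)|=
\begin{cases}
2\pi|\psi(x_2,\hat\bx)|\,|p|^{-4}+O(|p|^{-5}),& s=5,\\
4\pi|p\cdot\nabla_{x_1}\psi(x_2,\hat\bx)|\,|p|^{-6}+O(|p|^{-6}),& s=7.
\end{cases}
\end{align*}
The function $\varphi(h)=\int\chi(x+h)\chi(x)\g(x+h,x)\,dx$ has Fourier transform
$\hat\varphi(p)\ge\int_\Omega|I(p,\hat\bx)|^2\,d\hat\bx$. Let $0\le\omega\in\plainC\infty_0(\R^3\setminus\{0\})$ be radial and non-zero. Then, for large $t$,
\begin{align}\label{eq:lower}
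\int\omega(p/t)\,\hat\varphi(p)\,dp\ge c\,t^{-s},\qquad c>0.
\end{align}
On the other hand, the left-hand side equals $\int\hat\omega(h)\varphi(h/t)\,dh$. All moments of the Schwartz function $\hat\omega$ vanish, and $\varphi\in\plainC{s}_0(\R^3)$.
By Taylor's formula this integral is $o(t^{-s})$, which contradicts \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eig}]
Normalize $\psi$. Under the stated decay condition, \cite[Theorem 1.1]{FS} gives $k^{8/3}\lambda_k\to A^{8/3}$, where $A$ is finite and is a positive multiple of
\begin{align*}
\int_{\R^3}\bigg(\sum_{j<k}\int_{\R^{3N-6}}\big|\psi|_{x_j=x_k=x}\big|^2\bigg)^{3/8}dx.
\end{align*}
The inner integral is over the remaining electrons. If $\psi$ is not totally antisymmetric, then $A>0$ by Theorem \ref{thm:ee}(1).

If $\psi$ is totally antisymmetric, \cite[Theorem 1.2]{FS} gives $k^{10/3}\lambda_k\to A_{\rm asym}^{10/3}$, where $A_{\rm asym}$ is finite and is a positive multiple of
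\begin{align*}
\int_{\R^3}\int_{\mathbb S^2}\bigg(\int_{\R^{3N-6}}\big|\omega\cdot\nabla_{x_N}\psi|_{x_{N-1}=x_N=x}\big|^2\bigg)^{3/10}d\omega\,dx.
\end{align*}
On this plane $\nabla_{x_N}\psi=-\nabla_{x_{N-1}}\psi$, so $A_{\rm asym}>0$ by Theorem \ref{thm:ee}(2).
\end{proof}

\section{Appendix: two sign computations}

\subsection{The numbers $t(n,p)$}

\begin{lem}\label{lem:mono}
The numbers $t(n,p)$, $0\le n\le p$, defined by \eqref{eq:t}, are strictly decreasing in $p$ and strictly increasing in $n$.
\end{lem}

\begin{proof}
For integer $s\ge0$ and real $x\ge s$ put
\begin{align*}
\alpha_s(x)=\frac1{x+\frac12}\prod_{i=1}^s\frac{x-i+1}{x-i+\frac12}.
\end{align*}
This quantity is positive, strictly decreasing in $x$, and strictly increasing in $s$. For $s\ge1$ it satisfies $\alpha_s(x)=x(x+\frac12)^{-1}\alpha_{s-1}(x-1)$.
By induction on $n$, this relation and \eqref{eq:t} give
\begin{align*}
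\sum_{s=0}^n\alpha_s(n)=2,\qquad t(n,p)=\frac14\sum_{s=0}^n\alpha_s(n)\,\alpha_s\big(p+\tfrac12\big).
\end{align*}
Monotonicity in $p$ is now clear. For $n<p$ the two formulas yield
\begin{align*}
t(n+1,p)-t(n,p)=\frac14\sum_{s=0}^n\big(\alpha_s(n)-\alpha_s(n+1)\big)\Big(\alpha_{n+1}\big(p+\tfrac12\big)-\alpha_s\big(p+\tfrac12\big)\Big),
\end{align*}
and every summand is positive.
\end{proof}

\subsection{An integral with a Jacobi polynomial}

\begin{lem}\label{lem:jacobi}
Let $\alpha,\beta>0$, and let the Jacobi polynomial $J$ be normalized by
\begin{align*}
J(x)\,x^\alpha(1-x)^\beta=\frac{d^\nu}{dx^\nu}\big[x^{\nu+\alpha}(1-x)^{\nu+\beta}\big].
\end{align*}
If $i,j\in\mathbb N_0$ and $i+j=\nu-2$, then
\begin{align*}
(-1)^{i+1}\int_0^1x^{i+\frac12}(1-x)^{j+\frac12}J(x)\,x^\alpha(1-x)^\beta\,dx>0.
\end{align*}
\end{lem}

\begin{proof}
Put $a=i+\frac12$, so that $j+\frac12=\nu-1-a$. Termwise differentiation of the binomial series shows that
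\begin{align*}
\frac{d^\nu}{dx^\nu}\big[x^a(1-x)^{\nu-1-a}\big]=a(a-1)\cdots(a-\nu+1)\,x^{a-\nu}(1-x)^{-1-a}.
\end{align*}
Integrate by parts $\nu$ times. All boundary terms vanish, and the integral becomes
\begin{align*}
(-1)^\nu a(a-1)\cdots(a-\nu+1)\int_0^1x^{a+\alpha}(1-x)^{j+\frac12+\beta}\,dx.
\end{align*}
The product has no zero factor, and exactly $j+1$ negative ones. So the sign is $(-1)^{\nu+j+1}=(-1)^{i+1}$.
\end{proof}

\end{document}
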